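# Whisker Correlators of the BTZ Black Hole at Finite Central Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Fuente and Sundrum proposed a CFT trace formula for BTZ boundary correlators with endpoints in the "whiskers" beyond the singularity. They argued from Witten diagrams that these correlators are insensitive to ultraviolet physics. We derive exact versions of both statements at finite central charge, for any number of primaries of any spin, and with rotation. (i) The trace formula is the limit of an ordinary Wick rotation of the Euclidean torus. The limit exists on the whole boundary, including the closed lightlike curves that previously had to be cut out. (ii) For a large black hole and non-null separations, the correlator is an absolutely convergent sum of time-ordered Minkowski correlators. (iii) For endpoints in one exterior and one whisker, states heavier than $\Delta_*$ affect the answer only at order $e^{-\kappa\Delta_*}$. This bound is uniform in the central charge if the spectrum is sparse and the probe operators obey uniform energy bounds.

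## 1 Introduction

Effective field theory (EFT) is expected to fail at a black hole singularity, so an observable that reaches past one needs a non-perturbative definition. The BTZ black hole [2] is the simplest place to look for one. It is the quotient of the Poincaré patch of AdS$_3$ by an isometry that acts on the boundary coordinates $x^\pm=t\pm x$ as

$$x^\pm\sim e^{\ell_\pm}x^\pm,\qquad \ell_\pm=2\pi(r_+\pm r_-)>0. \tag{1.1}$$

Here $r_\pm$ are the horizon radii in AdS units. With the origin removed, the boundary is a Lorentzian torus made of four wedges:

$$R:\ x^+>0>x^-,\qquad F:\ x^\pm>0,\qquad L:\ x^->0>x^+,\qquad P:\ x^\pm<0 .$$

The wedges $R$ and $L$ bound the two exteriors and carry the thermofield CFTs [3]. The wedges $F$ and $P$ bound the whiskers, which contain closed timelike curves. Neighboring wedges meet along lightlike circles.

De la Fuente and Sundrum [1] proposed that a single CFT trace computes correlators on all four wedges. They also argued that EFT dominates these correlators for a large black hole, although the diagrams cross the singularity. Three things remained to be shown.

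First, the formula was a guess, checked against tree diagrams for $r_-=0$, with the lightlike circles removed. Second, its convergence was inferred from weights $e^{-\pi P_\pm}$. Each of these damps only one chirality and acts as a constant on infinitely many states. Third, a diagrammatic estimate does not control the sum over all heavy states, whose density grows exponentially with the central charge $c$.

We address all three directly in the CFT.

## 2 Overview and Organization

### 2.1 Assumptions

Write $D=L_0+\bar L_0$. For a local operator in radial quantization, define

$$\|O\|_a=\big\|e^{-aD}\,O(1)\,e^{-aD}\big\| .$$

Let $|b\rangle$ be an orthonormal basis of states, descendants included. They have weights $(h_b,\bar h_b)$ and dimensions $\Delta_b$, and are created by operators $O_b$. We assume the following standard properties [16, 18].

- **(A1)** The CFT is unitary, with a unique vacuum, discrete spectrum and integer spins. Its torus correlators are finite and modular covariant.
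- **(A2)** Each local operator obeys a polynomial energy bound, $\|O\|_a\le C a^{-p}$ for $0<a\le1$, where $C$ and $p$ may depend on $O$. Operators commute at spacelike separation on the Lorentzian cylinder.
- **(A3)** The genus-two partition function is finite. We use this in the form $\sum_b r^{2\Delta_b}\operatorname{tr}|e^{-aD}O_b(1)e^{-aD}|^2<\infty$ for $r<1-e^{-a}$.

The probes $O_1,\dots,O_n$ are Virasoro primaries with weights $(h_j,\bar h_j)$ and dimensions $\Delta_j$. We set

$$P_+=\frac{2\pi L_0}{\ell_+},\qquad P_-=\frac{2\pi \bar L_0}{\ell_-},\qquad H=P_++P_-,\qquad \ell=\min(\ell_+,\ell_-).$$

Casimir energies cancel in every ratio below.

### 2.2 Results

**(I) The trace formula.** For all $\ell_\pm>0$, the Wick rotation (3.3) has a limit $G$ as a generalized function of non-coincident points on the Lorentzian torus. Points may lie on the lightlike circles. The test functions are compactly supported and of Gevrey class,

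$$|\partial^kf|\le C^{k+1}(k!)^\gamma,\qquad 1<\gamma<2. \tag{2.1}$$

This class contains bump functions of arbitrarily small support. Inside the wedges,

$$G=\prod_j\frac{e^{i\pi(n_j^+h_j-n_j^-\bar h_j)}}{|x_j^+|^{h_j}|x_j^-|^{\bar h_j}}\;
\frac{\operatorname{tr}\big[e^{-\pi P_+}\,\bar T(O_P)\,e^{-\pi P_-}\,T(O_L)\,e^{-\pi P_+}\,\bar T(O_F)\,e^{-\pi P_-}\,T(O_R)\big]}{\operatorname{tr}e^{-2\pi H}} . \tag{2.2}$$

Here $(n^+,n^-)=(0,0),(0,1),(1,1),(1,2)$ in $R,F,L,P$. The symbol $O_R$ is the product of the probes in $R$, placed on the cylinder at $\hat\sigma^\pm=\pm\log|x^\pm|$, and likewise for the other wedges. $T$ and $\bar T$ denote ordering and anti-ordering in cylinder time. The trace means its boundary value from the domain of convergence (3.2).

**(II) A convergent expansion.** Call a configuration *generic* if $0,x_1^+,\dots,x_n^+$ are distinct and $0,x_1^-,\dots,x_n^-$ are distinct. Fix a compact set $X$ of generic configurations. A constant is *geometric* if it depends only on $X$, and not on the CFT.

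There are geometric constants $a,\ell_0>0$ such that, for $\ell>\ell_0$, $G$ is real analytic near $X$ and

$$G=\frac{\sum_b e^{-\ell_+h_b-\ell_-\bar h_b}\,M_b}{\sum_b e^{-\ell_+h_b-\ell_-\bar h_b}},\qquad
M_b=\big\langle T\,O_b^\dagger(\infty)\,O_1(x_1)\cdots O_n(x_n)\,O_b(0)\big\rangle_{\rm Mink}. \tag{2.3}$$

The series converges absolutely and uniformly, with

$$|M_b|\le 3^{\Delta_b}\,\|O_b\|_a\prod_j 2^{\Delta_j}\|O_j\|_a . \tag{2.4}$$

**(III) Decoupling of heavy states.** Suppose all endpoints in $X$ lie in $R\cup F$, and that

$$\operatorname{tr}e^{-\beta D}\le Z_\beta,\qquad \|O_j\|_a\le A\,a^{-p}\quad(0<a\le1,\ \ j=1,\dots,n). \tag{2.5}$$

There are geometric constants $\ell_1,\kappa>0$, and a constant $C$ depending only on $X,\Delta_j,A,p,Z_\beta$, such that for $\ell\ge\beta+\ell_1$ and every $\Delta_*>0$:

- **(a)** Dropping all states with $\Delta_b\ge\Delta_*$ from (2.3) changes $G$ by at most $Ce^{-(\ell-\beta-\ell_1)\Delta_*}$.
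- **(b)** Suppose two CFTs obey (2.5), with probes of equal weights. If they have the same conformal multiplets below $\Delta_*$, and the same probe matrix elements between states below $\Delta_*$, then their correlators differ by at most $Ce^{-\kappa\Delta_*}$.

The central charge appears in none of these constants. For a family of CFTs with at most ${\rm const}\cdot e^{2\pi\Delta}$ states below each $\Delta\le c/12+\varepsilon$, the first condition in (2.5) holds uniformly for every $\beta>2\pi$ [9]. Statement (b) is a non-perturbative form of EFT dominance: ultraviolet completions with the same light data have exponentially close whisker correlators.

### 2.3 Relation to the literature

For $r_-=0$, equation (2.2) is the proposal of [1], where the exchange of space and time in the whiskers was introduced. Continuations of BTZ correlators behind horizons and singularities were studied semiclassically in [4–6], and recently by WKB methods in [7]. Four-point probes of the interior are developed in [8], whose BTZ analysis is for the planar black hole.

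The closest non-perturbative result we know is that of Kraus, Sivaramakrishnan and Snively [10], which builds on [9]. Under sparseness, factorization and growth assumptions, they showed that Euclidean one- and two-point functions on the torus are fixed by light data. Result (III) covers any number of points, in Lorentzian signature, on both sides of the singularity. For such points the usual sum over intermediate states need not converge.

Lorentzian four-point functions in the vacuum are treated in [11, 12]. Melton and Strominger [13] use the same $i\epsilon$ prescription, and the exchange of space and time, on the Einstein torus. That is a different spacetime, which carries vacuum correlators.

Our tools have standard origins:

- Complex metrics as regulators come from [14].
- The domain (3.2) is a relativistic KMS domain [15].
- Section 4.3 adapts the theory of ultradistribution boundary values [19].
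- Analytic discs are a standard device of several complex variables [20].
- Truncating radial quantization follows the idea of [21].

The new step is to average over operator orderings in both $t$ and $x$. This removes any need for bounds on heavy operators.

### 2.4 Organization of paper

Section 3 defines the Wick rotation, and Section 4 proves (I). Section 5 bounds time-ordered Minkowski correlators. Section 6 proves (II) and (III) and gives an example. Section 7 examines the lightlike circles, and Section 8 states what remains open.

## 3 The BTZ Boundary as a Limit of Complex Tori

### 3.1 The thermal trace with complex endpoints

Let $O(\sigma)=e^{i\sigma\cdot P}Oe^{-i\sigma\cdot P}$, with $\sigma\cdot P=\sigma^+P_++\sigma^-P_-$. These operators live on the cylinder $\sigma^\pm\sim\sigma^\pm\pm\ell_\pm$. Write $z^\pm=\pm e^{\pm\sigma^\pm}$ for the complexified Minkowski coordinates, and define

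$$\mathcal F(z)=\prod_j e^{-h_j\sigma_j^++\bar h_j\sigma_j^-}\;\frac{\operatorname{tr}\big[e^{-2\pi H}O_n(\sigma_n)\cdots O_1(\sigma_1)\big]}{\operatorname{tr}e^{-2\pi H}} . \tag{3.1}$$

By (A1) and (A2), this is holomorphic when both chiralities are damped between every two neighbors:

$$\operatorname{Im}\sigma_1^\pm>\cdots>\operatorname{Im}\sigma_n^\pm>\operatorname{Im}\sigma_1^\pm-2\pi . \tag{3.2}$$

The same holds for every other ordering. Carrying an operator around the trace changes nothing, because spins are integers.

On the slice $z^-=-\overline{z^+}$, with $\ell_+=\ell_-$, $\mathcal F$ is the Euclidean correlator on the torus $z^+\sim e^{\ell}z^+$. A common complex rescaling $z^\pm\to\lambda z^\pm$ only multiplies $\mathcal F$ by $\lambda^{-\sum\Delta_j}$.

### 3.2 Wick rotation

Put coordinates $\alpha\sim\alpha+1$ and $\theta\sim\theta+2\pi$ on the Lorentzian torus by

$$x^+=e^{\ell_+\alpha}\cos\theta,\qquad x^-=e^{\ell_-\alpha}\sin\theta .$$

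For $0<\epsilon\le1$ define $G_\epsilon(x)=\mathcal F(z)$, where

$$z^+=e^{\ell_+\alpha}(\cos\theta-i\epsilon\sin\theta),\qquad z^-=e^{\ell_-\alpha}(\sin\theta-i\epsilon\cos\theta). \tag{3.3}$$

We take the branch on which $\sigma^\pm$ become real in $R$ as $\epsilon\to0$.

Without rotation, $z^\pm=x^\pm-i\epsilon x^\mp$. Up to the common factor $1+i\epsilon$, this is the usual substitution $t\to\frac{1-i\epsilon}{1+i\epsilon}\,t$. It is Euclidean at $\epsilon=1$ and Lorentzian at $\epsilon=0$.

Differentiating (3.3) gives

$$\partial_\theta\operatorname{Im}\sigma^+=\frac{-\epsilon}{\cos^2\theta+\epsilon^2\sin^2\theta},\qquad
\partial_\theta\operatorname{Im}\sigma^-=\frac{-\epsilon}{\sin^2\theta+\epsilon^2\cos^2\theta},\qquad
|\partial_\theta\sigma^\pm|\le\frac1\epsilon . \tag{3.4}$$

The first two expressions are at most $-\epsilon$, and each integrates to $-2\pi$. So whenever the angles $\theta_j$ are distinct, ordering the operators by angle satisfies (3.2).

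## 4 Boundary Correlators and the Lightlike Circles

### 4.1 Operators at equal angles

Let $\sigma_1,\dots,\sigma_m$ range over a compact set of real, mutually spacelike points on the cylinder. We claim there are $r_0,C,N$ such that, for small $a$,

$$\big\|e^{-aH}\,O_m(\sigma_m+\delta_m)\cdots O_1(\sigma_1+\delta_1)\,e^{-aH}\big\|\le Ca^{-N}
\qquad\text{for complex }|\delta_j^\pm|<r_0a . \tag{4.1}$$

In this range the product is holomorphic and independent of the ordering.

Put $\delta=au$ with $|u_j^\pm|<\frac12$. Let $\Gamma$ be an open convex cone, properly contained in the cone $\operatorname{Im}u_1^\pm>\cdots>\operatorname{Im}u_m^\pm$. By (A2), matrix elements of the product between unit vectors are holomorphic for $\operatorname{Im}u\in\Gamma$, and bounded by $Ca^{-N}|\operatorname{Im}u|^{-N}$. The reversed product has the same properties on $-\Gamma$. Locality makes their boundary values equal.

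The edge-of-the-wedge theorem [17] states that two such functions have a common holomorphic extension to a neighborhood of $u=0$ that depends only on the wedges. By the closed graph theorem, the extension is bounded on a smaller polydisc by a fixed multiple of the weighted supremum $\sup|\operatorname{Im}u|^N|\cdot|$ over the wedges. This gives (4.1). Every other ordering has the same boundary value, and hence the same extension.

Distinct points with equal $\theta$ differ by $(\ell_+\Delta\alpha,-\ell_-\Delta\alpha)$ in $\sigma^\pm$, which is real and spacelike. So (4.1) continues $\mathcal F$ across equal angles. For each $\epsilon>0$, $G_\epsilon$ is therefore real analytic at all non-coincident points.

### 4.2 Growth as $\epsilon\to0$

On any compact set of non-coincident configurations,

$$|G_\epsilon|\le e^{C/\epsilon}. \tag{4.2}$$

It suffices to treat small $\epsilon$. There are $n$ gaps between successive angles, so one of the $n+1$ intervals $[\epsilon^{3k+3},\epsilon^{3k})$, $k=1,\dots,n+1$, contains no gap. Group into clusters the points joined by gaps smaller than $\epsilon^{3k+3}$, and set $a=\epsilon^{3k+1}/3$.

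By (3.4), each cluster lies within $n\epsilon^{3k+2}<r_0a$ of a complex translate of a real spacelike configuration. Successive clusters are separated by damping at least as strong as $e^{-3aH}$. So (4.1) bounds each cluster by a power of $1/\epsilon$. The prefactor in (3.1) is also bounded by a power.

The largest gap is at least $2\pi/n$, and it leaves a spare factor $e^{-\epsilon H/n}$. Modular invariance bounds its trace by $e^{C/\epsilon}$, which proves (4.2). Nothing in this argument excludes the lightlike circles.

### 4.3 Removing the regulator

The Jacobian of (3.3) with respect to $(\alpha,\theta)$ is

$$e^{(\ell_++\ell_-)\alpha}\big[\ell_+(\cos^2\theta+\epsilon^2\sin^2\theta)+\ell_-(\sin^2\theta+\epsilon^2\cos^2\theta)\big],$$

which is positive even at $\epsilon=0$. Since $\mathcal F$ is holomorphic, it follows that $\partial_\epsilon G_\epsilon=V_\epsilon G_\epsilon$, where the vector field $V_\epsilon$ is analytic for $0\le\epsilon\le1$.

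Let $g(\epsilon)=\int fG_\epsilon$. Integrating by parts $k$ times, and using (2.1) and (4.2), gives

$$|g^{(k)}(\epsilon)|\le C^{k+1}(k!)^\gamma e^{C/\epsilon}. \tag{4.3}$$

For $0\le\epsilon\le\frac12$ and $m\ge2$, consider the Taylor polynomials

$$S_m(\epsilon,\delta)=\sum_{k<m}\frac{(-\delta)^k}{k!}\,g^{(k)}(\epsilon+\delta).$$

They satisfy

$$\partial_\delta S_m=\frac{(-\delta)^{m-1}}{(m-1)!}\,g^{(m)}(\epsilon+\delta),\qquad S_{m+1}-S_m=\frac{(-\delta)^m}{m!}\,g^{(m)}(\epsilon+\delta).$$

For $\frac1{m+1}\le\delta\le\frac1m$, the exponential in (4.3) is at most $e^{C(m+1)}$. Using $m^{-m}\le1/m!$, we find

$$\Big|S_{m+1}\big(\epsilon,\tfrac1{m+1}\big)-S_m\big(\epsilon,\tfrac1m\big)\Big|\le (C')^m\,(m!)^{\gamma-2},$$

uniformly in $\epsilon$. This is summable because $\gamma<2$. Hence $S_m(\epsilon,1/m)$ converges uniformly to a continuous function on $[0,\frac12]$. For $\epsilon>0$, Taylor's remainder formula and (4.3) identify that function with $g$. So $\lim_{\epsilon\to0}g$ exists, and it defines $G$.

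The limit does not depend on the direction of approach. Take two analytic approaches that differ by $O(\epsilon)$, and suppose (4.2) holds along their linear interpolation. The derivative of $g$ along the interpolation is $\epsilon$ times a function obeying (4.3). We have just shown that such functions are bounded, so the two limits agree.

### 4.4 Recovering the trace formula

As $\epsilon\to0$, the first two expressions in (3.4) concentrate on the lightlike circles. $\operatorname{Im}\sigma^\pm$ drops by $\pi$ each time $x^\pm$ changes sign. Inside the wedges,

$$\sigma^\pm=\hat\sigma^\pm-i\pi n^\pm-i\epsilon Y^\pm+O(\epsilon^2),\qquad Y^+=\tan\theta,\quad Y^-=-\cot\theta .$$

Substituting the shifts $-i\pi n^\pm$ into (3.1) gives the four weights and the phases of (2.2). For a scalar in $F$ the phase is $i^{-\Delta}$, as found from diagrams in [1].

The cylinder time is

$$\frac{\hat\sigma^+}{\ell_+}+\frac{\hat\sigma^-}{\ell_-}=\frac{\log|\cos\theta|}{\ell_+}-\frac{\log|\sin\theta|}{\ell_-}.$$

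It increases with $\theta$ in $R$ and $L$, and decreases in $F$ and $P$. Angular ordering therefore becomes $T$ in the exteriors and $\bar T$ in the whiskers.

Near distinct angles, the approach lies inside (3.2), so its limit is (2.2). Near a configuration with some equal angles, choose any ordering that refines the angular one. Interpolate linearly to a straight approach inside the corresponding domain (3.2). On a small enough neighborhood, (4.1) covers the start of the interpolation and (3.2) covers the rest. The bound (4.2) thus holds throughout, and the limit is again (2.2). This proves (I).

## 5 $\ell=\infty$: Minkowski Correlators

We now continue the Euclidean correlator $\langle b|O_1\cdots O_n|b\rangle$ to Minkowski space. Treat $O_b$ as an extra operator $O_0$ at $z_0=0$. All orderings below include this point.

### 5.1 Radial quantization about a distant center

We use the standard inequality [16]

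$$\|e^{wL_{-1}}\lambda^{L_0}\|\le1\qquad\text{if }|w|+|\lambda|\le1 . \tag{5.1}$$

It holds because $L_0-\omega L_{-1}$ has non-negative Hermitian part for $|\omega|\le1$, and

$$e^{-s(L_0-\omega L_{-1})}=e^{\omega(1-e^{-s})L_{-1}}e^{-sL_0}.$$

Choose centers $w^\pm$ with $|w^\pm|\ge1$, far enough away that $u_j^\pm=1-z_j^\pm/w^\pm$ obeys $|u_j^\pm-1|<\frac12$. Suppose $|u_j^+|$ and $|u_j^-|$ increase along the same ordering, with successive ratios at least $e^{2a}$ for some $0<a\le\frac14$. Define the radially ordered product

$$W(z)=\prod_{j\ge1}(-w^+)^{-h_j}(w^-)^{-\bar h_j}\;\langle b|\,e^{-L_{-1}-\bar L_{-1}}\,\mathcal R\prod_{j=0}^nO_j(u_j^+,u_j^-)\,|0\rangle, \tag{5.2}$$

where

$$O(u^+,u^-)=(u^+)^{L_0-h}(u^-)^{\bar L_0-\bar h}\,O(1)\,(u^+)^{-L_0}(u^-)^{-\bar L_0}.$$

On the Euclidean slice, scaling and translation show that (5.2) is the original correlator. It is holomorphic, so it continues that correlator and is locally independent of $w^\pm$. The branch of the prefactor affects only a constant phase.

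Each gap supplies $e^{-aD}$ to both neighbors. Since $|u^\pm|e^a<2$, inequality (5.1) bounds the remaining bra by $3^{\Delta_b}$. Hence

$$|W|\le3^{\Delta_b}\|O_b\|_a\prod_{j\ge1}2^{\Delta_j}\|O_j\|_a . \tag{5.3}$$

If the origin comes *first*, $O_b$ acts on the vacuum, and (5.1) gives

$$\|e^{-aD}O_b(1)|0\rangle\|=\|e^{-aD}e^{L_{-1}+\bar L_{-1}}|b\rangle\|\le(e^a-1)^{-\Delta_b}.$$

In that case no information about $O_b$ is needed:

$$|W|\le(3/a)^{\Delta_b}\prod_{j\ge1}2^{\Delta_j}\|O_j\|_a . \tag{5.4}$$

### 5.2 Time-ordered correlators as averages

Fix a generic $x$, and define two open convex sets:

$$\Omega_+=\{\operatorname{Re}z_j^+\text{ and }-\operatorname{Im}z_j^-\text{ are ordered like }x_j^+\},$$

$$\Omega_-=\{\operatorname{Re}z_j^-\text{ and }-\operatorname{Im}z_j^+\text{ are ordered like }x_j^-\}.$$

For large $\Lambda$, formula (5.2) applies on compact subsets of $\Omega_+$ with $(w^+,w^-)=(-\Lambda,i\Lambda)$. It applies on compact subsets of $\Omega_-$ with $(i\Lambda,-\Lambda)$.

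Both sets contain the whole Wick path $z^\pm=x^\pm-i\epsilon x^\mp$, $0<\epsilon\le1$. Near $\epsilon=1$ both functions continue the same Euclidean correlator, so they agree on the convex overlap. They therefore define one function $W$ on $\Omega_+\cup\Omega_-$. Its limit along the Wick path is the time-ordered correlator $M_b$.

The real point $x$ lies in neither set, but we can surround it. For small $\rho$ and $|\zeta|\le\rho$, let

$$\eta_\pm=\pm\zeta+\frac{i\zeta^2}{2\rho}.$$

Then

$$\max(\operatorname{Im}\eta_+,\operatorname{Im}\eta_-)=|\operatorname{Im}\zeta|+\frac{\operatorname{Re}\zeta^2}{2\rho}. \tag{5.5}$$

This is non-negative on the disc, and at least $\rho/2$ on its boundary. For $z$ in a small polydisc $B$ around $x$, define

$$M_b(z)=\oint_{|\zeta|=\rho}\frac{d\zeta}{2\pi i\zeta}\;W\big(z^+-\eta_+x^-,\;z^--\eta_-x^+\big). \tag{5.6}$$

By (5.5), the contour stays in a compact subset of $\Omega_+\cup\Omega_-$. So $M_b$ is holomorphic on $B$.

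If $z\in B\cap\Omega_+\cap\Omega_-$, the whole disc lies in $\Omega_+\cup\Omega_-$, and Cauchy's formula gives $M_b=W$. By convexity, this equality extends to $B\cap\Omega_+$ and $B\cap\Omega_-$.

Thus (5.6) expresses the time-ordered correlator as an average of convergent radial products. The contour and $B$ are geometric, so (5.3) proves (2.4) throughout $B$.

### 5.3 Space $\leftrightarrow$ time

Let $\pi$ be an ordering. With $w^\pm=i\Lambda$, formula (5.2) converges in the tube where $-\operatorname{Im}z^+$ and $-\operatorname{Im}z^-$ increase along $\pi$. There it is the Wightman function $W_\pi$, with $O_b^\dagger$ at spatial infinity. Spatial infinity is an ordinary point of the Lorentzian cylinder [16]. So by (A2), the boundary value of $W_\pi$ is unchanged when spacelike neighbors are exchanged.

Let $\pi_+$ be the ordering by $x^+$, and work in $B\cap\Omega_+$.

- Where $-\operatorname{Im}z^+$ increases along $\pi_+$, we can swing $w^+$ from $-\Lambda$ to $i\Lambda$ without disturbing the order. There $M_b=W_{\pi_+}(z^+,z^-)$.
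- Where $+\operatorname{Im}z^+$ increases along $\pi_+$, we can instead swing it to $-i\Lambda$. There $M_b=e^{i\chi}W_{\pi_+}(-z^+,z^-)$, with a phase $\chi$ depending only on the $h_j$.

The reflection $z^+\to-z^+$ exchanges timelike and spacelike pairs. Applying locality to each representation gives

$$M_b=W_\pi(z^+,z^-)\qquad\text{if }\pi\text{ agrees with }\pi_+\text{ on timelike pairs}, \tag{5.7}$$

$$M_b=e^{i\chi}\,W_\pi(-z^+,z^-)\qquad\text{if }\pi\text{ agrees with }\pi_+\text{ on spacelike pairs}. \tag{5.8}$$

Each identity holds on the part of $B$ inside the corresponding tube, because a holomorphic function on a wedge is determined by its boundary value [17]. Equation (5.8) is the $x\leftrightarrow t$ property of [1], for any number of points.

## 6 Finite $\ell$: BTZ/CFT

### 6.1 Endpoints in all four wedges

Let $S(z)$ be the right side of (2.3), continued as in Section 5.2. The bounds (5.3) and (2.4) hold, with one geometric $a$, on a neighborhood of the closed Wick path $0\le\epsilon\le1$. By (A3) and the Cauchy–Schwarz inequality,

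$$\sum_b(3e^{-\ell})^{\Delta_b}\|O_b\|_a<\infty\qquad\text{if }3e^{-\ell}<1-e^{-a}.$$

So $S$ converges uniformly and is holomorphic on that neighborhood once $\ell$ exceeds a geometric $\ell_0$. Enlarge $\ell_0$ so that it also exceeds every $|\log|x_i^\pm/x_j^\pm||$ on $X$.

Choose $x'$ near $x$ with distinct Euclidean radii and polar angles, and follow the path $z^\pm=x'^\pm-i\epsilon x'^\mp$. Condition (3.2) does not involve $\ell_\pm$. The path therefore lies in the domain of $\mathcal F$, with the operators ordered by polar angle.

At $\epsilon=1$ the equality $\mathcal F=S$ is modular covariance: the two sides quantize the same torus in the angular and radial directions. It holds first for Euclidean points and $\ell_-=\overline{\ell_+}$. By holomorphy it extends to independent $z^\pm$ and independent real $\ell_\pm$, and then along the whole path. Hence the boundary value of $\mathcal F$ near $x$ equals $S$.

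It remains to compare orderings. By our choice of $\ell_0$, two points of one wedge are timelike on the cylinder exactly when $\Delta\log|x^+|$ and $\Delta\log|x^-|$ have opposite signs. On such pairs, the polar angle and $\theta$ give the same order. All other pairs in a wedge commute. So this boundary value is (2.2), which proves (II).

### 6.2 One exterior and one whisker

The bound (2.4) contains $\|O_b\|_a$ for heavy $b$, which sparseness does not control. This factor appears because ordering by $x^-$ puts the origin between the points of $R$ and those of $F$. We now use both (5.7) and (5.8) to keep the origin first.

Let all $x_j^+>0$. For small $\delta>0$, define $\mu,\nu\in\mathbb R^n$ by

$$(\mu_j,\nu_j)=\begin{cases}\big(\delta x_j^+,\ \ 2(x_j^-)^2-2\delta x_j^+\big),&x_j\in R,\\[3pt] \big(2(x_j^-)^2-2\delta x_j^+,\ \ \delta x_j^+\big),&x_j\in F.\end{cases}$$

Give the origin the value $0$ in both.

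- Increasing $\mu$ lists the origin, then $R$ by $x^+$, then $F$ by $x^-$. This agrees with $\pi_+$ on timelike pairs.
- Increasing $\nu$ lists the origin, then $F$ by $x^+$, then $R$ by $|x^-|$. This agrees with $\pi_+$ on spacelike pairs.

Define three vectors $v=(v^+,v^-)\in\mathbb R^{2n}$, with squares taken componentwise:

$$v_1=\big(\mu,\ \mu-(x^-)^2\big),\qquad v_2=\big(-\nu,\ \nu-(x^-)^2\big),\qquad v_3=\big(\nu-\mu,\ \delta x^+\big). \tag{6.1}$$

They satisfy $v_1+v_2+v_3=0$.

Consider points $z=x+\xi-isv_m$, with $\xi$ real and small and $s>0$ small. For a center $w=\pm i/(2ks)$, with $k>0$,

$$|u_j|^2=1+4ks^2\big[\pm v_j+k(\operatorname{Re}z_j)^2\big]+O(s^4). \tag{6.2}$$

Let $k_0$ be a small geometric constant, and choose the centers as follows.

| Direction | $w^+$ | $w^-$ | Both radii ordered by |
|---|---|---|---|
| $v_1$ | $i/(2k_0s)$ | $i/(2s)$ | $\mu$ |
| $v_2$ | $-i/(2k_0s)$ | $i/(2s)$ | $\nu$ |
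| $v_3$ | $-\Lambda$ | $i/(2k_0s)$ | $x^+$ |

In each row the origin comes first, and we may take $a=a_0s^2$ with $a_0$ geometric.

Each radial product equals $M_b$. For $v_3$ the point lies in $\Omega_+$. For $v_1$ and $v_2$, replace $(x^-)^2$ in (6.1) by $k(x^-)^2$ and take $w^-=i/(2ks)$. By (6.2), the radial order is the same for all $k_0\le k\le1$. At $k=k_0$ the point lies in the tube of (5.7) or (5.8), and the identity theorem carries the equality to $k=1$.

Therefore (5.4) and (2.5) give, at all these points,

$$|M_b(z)|\le\Big(\frac{3}{a_0s^2}\Big)^{\Delta_b}\prod_j\frac{2^{\Delta_j}A}{(a_0s^2)^{p}} . \tag{6.3}$$

To return to $x$, divide the unit circle $\zeta=e^{i\varphi}$ into three arcs at the cube roots of unity. Let

$$s(\varphi)=s_0\sin^2(3\varphi/2).$$

Let $\psi_m(\zeta)$ be holomorphic in the unit disc, with $\operatorname{Re}\psi_m(0)=0$. Prescribe its imaginary part on the boundary to be $s(\varphi)$ on the $m$th arc and zero on the others. These boundary data are $C^1$, so $\psi_m$ is continuous on the closed disc and of size $O(s_0)$. Also $\psi_m(0)=is_0/6$ for each $m$.

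For small $s_0$, the analytic disc

$$z(\zeta)=x-\sum_{m=1}^3\psi_m(\zeta)\,v_m$$

lies in $B$. Its center is $x$, because the $v_m$ sum to zero. Its boundary, apart from three points, consists of points covered by (6.3). The logarithm of the modulus of a holomorphic function is subharmonic, so

$$\log|M_b(x)|\le\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\log\big|M_b\big(z(e^{i\varphi})\big)\big| . \tag{6.4}$$

Since $\log s(\varphi)$ is integrable, we obtain

$$|M_b(x)|\le C\,K^{\Delta_b}. \tag{6.5}$$

Here $K\ge1$ is geometric, and $C$ depends only on $X,\Delta_j,A,p$. Compactness makes both uniform on $X$. Reflections give the same bound for any two adjacent wedges.

### 6.3 EFT dominance

For $\ell\ge\beta+\log K$, condition (2.5) gives

$$\sum_{\Delta_b\ge\Delta_*}(Ke^{-\ell})^{\Delta_b}\le Z_\beta\,e^{-(\ell-\beta-\log K)\Delta_*}. \tag{6.6}$$

With (6.5), this bounds the tails of both sums in (2.3). The numerator is at most $CZ_\beta$ in modulus, and the denominator is at least $1$. This proves (III a) for any $\ell_1>\max(\ell_0,\log K)$.

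In particular, take $\Delta_*$ to be the smallest non-zero dimension. Then $G$ equals the Minkowski vacuum correlator up to $O(e^{-\ell\Delta_*})$. This is the exact counterpart of the image-sum estimate in [1].

Heavy states also propagate inside each $M_b$. Let $\Pi$ project onto $D<\Delta_*$. Then

$$\|O_j-\Pi O_j\Pi\|_a\le2e^{-a\Delta_*/2}\,\|O_j\|_{a/2}. \tag{6.7}$$

Take $\Delta_b<\Delta_*$, and replace each probe by $\Pi O_j\Pi$ in the radial products of Section 6.2. Since the origin comes first, the result involves only the weights, the action of $L_{-1}$ and $\bar L_{-1}$, and probe matrix elements, all below $\Delta_*$. It is therefore the same in the two theories of (III b).

By (6.7), the difference $M_b-M_b'$ obeys (6.3) with an extra factor ${\rm const}\cdot e^{-a_0s^2\Delta_*/2}$. Applying (6.4) to this difference gives

$$|M_b-M_b'|\le CK^{\Delta_b}e^{-\kappa\Delta_*},\qquad \kappa=\frac{a_0}{2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,s(\varphi)^2>0 .$$

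Choose $\ell_1=\max(\ell_0,\log K)+\kappa$. Summing over the light states, and using (6.6) for the rest, proves (III b).

### 6.4 Example: symmetric orbifolds

We check that (2.5) can hold uniformly as $c\to\infty$. Consider the symmetric orbifold of $N$ copies of a seed CFT that obeys (A1) and (A2) and has central charge $c_0$. The first condition holds uniformly in $N$ for $\beta>2\pi$ [9, 22].

For the second, take $O=N^{-1/2}\sum_i\phi_i$, where $\phi$ is a seed primary other than the identity. Each twisted sector lies in a tensor product over cycles. A cycle of length $k$ has dilatation operator $D/k+\frac{c_0}{12}(k-\frac1k)$, and $\sum_i\phi_i$ acts on it as a sum $\Phi_k$ of $k$ insertions on the covering circle. Hence

$$\|\Phi_k\|_{a/2}\le k\,e^{-ac_0(k-1/k)/12}\,\|\phi\|_{a/2k}\le E(a).$$

By (A2) for the seed, $E(a)$ can be chosen polynomial in $1/a$ and independent of $k$.

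Let $Q_i$ project the $i$th cycle away from the untwisted vacuum, and let $\hat n=\sum_iQ_i$. Then $\hat n\le D/\Delta_{\min}$, where the lowest excitation energy $\Delta_{\min}>0$ does not depend on $N$.

Let $\Psi$ and $\Psi'$ be unit vectors multiplied by $e^{-aD/2}$. Since $\langle\phi\rangle=0$, the $i$th cycle contributes at most $E(a)(\|Q_i\Psi\|+\|Q_i\Psi'\|)$ to the matrix element of $\sqrt N\,e^{-aD/2}Oe^{-aD/2}$ between them. There are at most $N$ cycles, so the Cauchy–Schwarz inequality gives

$$\|O\|_a\le2E(a)\,\|\hat n^{1/2}e^{-aD/2}\|\le\frac{2E(a)}{\sqrt{a\Delta_{\min}}},$$

uniformly in $N$.

## 7 Sensing the Lightlike Circles

Results (II) and (III) keep the endpoints away from the lightlike circles. Near those circles, finite-$c$ effects are large.

Take a Hermitian scalar of dimension $\Delta>0$, with $x_1\in R$, $x_2\in L$, $|x_1^+|=|x_2^+|$ and no rotation. The method of images gives

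$$\sum_{k\in\mathbb Z}\frac{e^{k\ell\Delta}}{\big[(e^{k\ell}|x_1^+|+|x_2^+|)\,(e^{k\ell}|x_1^-|+|x_2^-|)\big]^\Delta}=O\Big(\log\frac1{|x_1^-|}\Big)\qquad\text{as }x_1^-\to0 .$$

The exact trace in (2.2) is $\operatorname{tr}[e^{-\pi H}O(\hat\sigma_2)e^{-\pi H}O(\hat\sigma_1)]$. It is an absolutely convergent sum of phases in $\log|x_1^-|$, with non-negative coefficients. It is therefore almost periodic and returns arbitrarily close to its maximum. Hence

$$\limsup_{x_1^-\to0}\ |x_1^-|^{\Delta/2}\,|G|>0 .$$

The semiclassical logarithm becomes a power at every finite $c$. This is the familiar failure of late-time decay [3, 23], expressed in coordinates where late time is a finite location. By (I), the singularity still has a definite extension across the circle.

## 8 Comments and Conclusions

The weights $e^{-\pi P_\pm}$, the reversed ordering in the whiskers, and the phases found in [1] all follow from one Wick rotation. The resulting correlators exist at finite central charge, with or without rotation. For a large black hole probed from one exterior and one whisker, light data fix them up to exponentially small errors.

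The results have the following limits.

- With endpoints in three or four wedges, (I) and (II) hold, but we have not derived uniformity in $c$ from (2.5) alone. By (2.4), a uniform bound on $\sum_be^{-\beta\Delta_b}\|O_b\|_a$ would give (III a) there as well.
- The thresholds $\ell_0$ and $\ell_1$ depend on the endpoints. We do not claim they reach the Hawking–Page value $2\pi$.
- Result (I) uses Gevrey test functions. We have not shown that all smooth test functions are allowed.
- We treat the quotient of the Poincaré patch. The maximal extension, a quotient of global AdS$_3$, remains open.

## References

[1] A. de la Fuente and R. Sundrum, "Holography of the BTZ Black Hole, Inside and Out," JHEP 09 (2014) 073, arXiv:1307.7738.

[2] M. Bañados, C. Teitelboim and J. Zanelli, hep-th/9204099; M. Bañados, M. Henneaux, C. Teitelboim and J. Zanelli, gr-qc/9302012.

[3] J. Maldacena, "Eternal black holes in anti-de Sitter," hep-th/0106112.

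[4] S. Hemming, E. Keski-Vakkuri and P. Kraus, "Strings in the extended BTZ spacetime," hep-th/0208003.

[5] P. Kraus, H. Ooguri and S. Shenker, "Inside the horizon with AdS/CFT," hep-th/0212277.

[6] T. Levi and S. Ross, hep-th/0304150; V. Balasubramanian and T. Levi, hep-th/0405048.

[7] S. Ali Ahmad, A. Almheiri and S. Lin, "Continuing past the inner horizon using WKB," arXiv:2601.02354.

[8] J. Chakravarty, "Imaging the two-sided black hole interior with four-point correlators," arXiv:2611.15933.

[9] T. Hartman, C. Keller and B. Stoica, "Universal spectrum of 2d conformal field theory in the large $c$ limit," arXiv:1405.5137.

[10] P. Kraus, A. Sivaramakrishnan and R. Snively, "Black holes from CFT: universality of correlators at large $c$," arXiv:1706.00771.

[11] J. Maldacena, D. Simmons-Duffin and A. Zhiboedov, "Looking for a bulk point," arXiv:1509.03612.

[12] P. Kravchuk, J. Qiao and S. Rychkov, "Distributions in CFT II. Minkowski space," arXiv:2104.02090.

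[13] W. Melton and A. Strominger, "Conformal field theory with periodic time," arXiv:2512.09089.

[14] J. Louko and R. Sorkin, gr-qc/9511023; M. Kontsevich and G. Segal, arXiv:2105.10161.

[15] J. Bros and D. Buchholz, "Towards a relativistic KMS condition," hep-th/9807099.

[16] M. Lüscher and G. Mack, "Global conformal invariance in quantum field theory," Commun. Math. Phys. 41 (1975) 203.

[17] R. Streater and A. Wightman, *PCT, Spin and Statistics, and All That*, Section 2-5.

[18] G. Segal, "The definition of conformal field theory," in *Topology, Geometry and Quantum Field Theory*, Cambridge University Press (2004).

[19] H. Komatsu, "Ultradistributions I," J. Fac. Sci. Univ. Tokyo IA 20 (1973) 25.

[20] A. Boggess, *CR Manifolds and the Tangential Cauchy–Riemann Complex*, CRC Press (1991).

[21] D. Pappadopulo, S. Rychkov, J. Espin and R. Rattazzi, "OPE convergence in conformal field theory," arXiv:1208.6449.

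[22] C. Keller, "Phase transitions in symmetric orbifold CFTs and universality," arXiv:1101.4937.

[23] J. Barbón and E. Rabinovici, "Very long time scales and black hole thermal equilibrium," hep-th/0308063.
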